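\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\bbr{{\mathbb R}}\def\bbz{{\mathbb Z}}
\def\bbe{{\mathbb E}}\def\bbf{{\mathbb F}}\def\bbg{{\mathbb G}}
\def\bbh{{\mathbb H}}\def\bbk{{\mathbb K}}
\def\cp{{\mathcal P}}\def\cs{{\mathcal S}}
\def\Sym{{\rm Sym}^2}\def\Int{{\rm Int}\,}\def\dist{{\rm dist}}
\def\Det{{\rm Det}\,}\def\diag{{\rm diag}}
\def\wt{\widetilde}\def\ol{\overline}\def\ss{\subset}\def\e{\epsilon}
\def\half{\tfrac12}
\def\Sec#1{\bigskip\bigskip\noindent{\Large #1}\medskip}
\def\Head#1{\bigskip\centerline{\bf #1}\medskip}
\def\Theorem#1{\medskip\noindent{\bf THEOREM #1.}}
\def\Prop#1{\medskip\noindent{\bf Proposition #1.}}
\def\Cor#1{\medskip\noindent{\bf Corollary #1.}}
\def\Lemma#1{\medskip\noindent{\bf Lemma #1.}}
\def\Def#1{\medskip\noindent{\bf Definition #1.}}
\def\Ex#1{\medskip\noindent{\bf Example #1.}}
\def\Step#1{\medskip\noindent{\bf Step #1.}}
\def\pf{\medskip\noindent{\bf Proof.}\ }

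\begin{document}

\title[SINGLE-VALUEDNESS IN LOW DIMENSIONS]
{GENERALIZED EQUATIONS AND SINGLE-VALUEDNESS\\ IN LOW DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can one continuous function be a viscosity solution of two equations which have no jet in common? Harvey and Lawson asked this for constant coefficient second-order equations. They also asked whether the solutions of a generalized equation $\bbh$ depend on the pair of subequations used to define it. For Hamilton--Jacobi equations the first question goes back to Crandall, Ishii and Lions. We prove that:

(A) In the plane the solutions of a generalized equation depend only on the set $\bbh$, and every continuous operator $f(x,u,D^2u)$ is single-valued.

(B) Every continuous operator $f(Du)$ on $\bbr^n$ is single-valued $\iff n\le 2$.

\noindent
Part (B) settles dimensions two and three, which were left open by Tran and Yu. Part (A) rests on a regularity theorem which needs no strict ellipticity, convexity or invariance: apart from $u_{vv}=c$, every constant coefficient pure second-order elliptic equation in the plane has only locally Lipschitz solutions, and their second derivatives are measures.
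\end{abstract}

\maketitle

\centerline{\Large Table of Contents}\medskip

1. \ Introduction

2. \ Saddle Functions and the Mirror

3. \ The Regularity Theorem

4. \ Every Harmonic in the Plane Is Canonical

5. \ First-Order Equations in the Plane

6. \ A First-Order Example in Dimension Three

7. \ Remaining Questions

\Sec{1. Introduction.}

A viscosity solution is tested from above at some points and from below at others, and the two sets of points need not meet. It is therefore not evident that a function determines the right hand side of the equation it solves. The question appears in the User's Guide [2, Remark 2.5]. For first-order operators $f(Du)$ the answer is yes if $n=1$, or if $f$ is convex or uniformly continuous [3], [5]. For Aronsson operators see [16]. Recently Tran and Yu [13] showed that the answer is no for a smooth $f(Du)$ on $\bbr^4$ and for a smooth $f(x,Du)$ on $\bbr^2$. They asked what happens for $f(Du)$ in dimensions two and three.

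Harvey and Lawson posed the second-order version in [7, \S 8]. In [8] they showed that it is a special case of a basic question about their generalized equations: is such an equation just a set of matrices?

In this paper we answer the second-order questions in the plane, and the first-order question in both of the missing dimensions.

\Head{Some Preliminaries}

We use the language of [6] and [8]. Let $\cp\ss\Sym(\bbr^n)$ be the cone of non-negative matrices. A {\bf subequation} is a closed set $\bbf$ with $\bbf+\cp\ss\bbf$, and its {\bf dual} is $\wt\bbf=\ \sim(-\Int\bbf)$. If $\bbf$ is neither empty nor everything, then $\partial\bbf$ is a Lipschitz graph over the traceless matrices.

An {\sl upper test function} for $u$ at $x$ is a $C^2$ function $\varphi\ge u$ near $x$ with $\varphi(x)=u(x)$. Lower test functions are defined similarly. Upper and lower test functions for a continuous function each exist at a dense set of points. We call $u$ {\bf $\bbf$-subharmonic} if all its upper test Hessians lie in $\bbf$.

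A pair of subequations $(\bbe,\bbg)$ defines a {\bf generalized equation} $\bbh$ and its {\bf mirror} $\bbh^*$:
$$
\bbh=\bbe\sim\Int\bbg,\qquad\qquad \bbh^*=\bbg\sim\Int\bbe .
$$
A continuous function $h$ is {\bf $\bbh_{\bbe,\bbg}$-harmonic} if $h$ is $\bbe$-subharmonic and $-h$ is $\wt\bbg$-subharmonic. The second condition says that the lower test Hessians of $h$ lie outside $\Int\bbg$. When $\bbe=\bbg=\bbf$ these are the solutions of the equation $\partial\bbf$.

Many pairs can define the same set $\bbh$. The most restrictive is the canonical pair [8, Prop.\ 3.3]. A function $h$ is harmonic for it, or {\bf canonical}, if $h$ is $\ol{\bbh+\cp}$-subharmonic and $-h$ is $\ol{-\bbh+\cp}$-subharmonic.

For a continuous operator $f$, we say that $u$ solves $f=\psi$ if $f\ge\psi$ on upper test functions and $f\le\psi$ on lower ones. (The usual Hamilton--Jacobi convention is obtained by changing signs.) We call $f$ {\bf single-valued} if no continuous function, on any open set, solves $f=\psi$ for two different continuous functions $\psi$.

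\Head{Second-Order Equations}

Three questions are left open in [8].

\smallskip
(Q1) Can two disjoint equations $\partial\bbe$ and $\partial\bbg$ have a common solution?

(Q2) Can an $\bbh_{\bbe,\bbg}$-harmonic fail to be canonical?

(Q3) If $\bbh$ is a constrained Laplacian, so that $\bbh\ss\{{\rm tr}\,A=0\}$, can an $\bbh_{\bbe,\bbg}$-harmonic fail to be harmonic in the classical sense?
\smallskip

\noindent
They are the Constant Coefficient Subequation Question, the Broadened Equation Question, and Question 4.6 of that paper. In the plane the answer to all three is no.

\Theorem{4.1} {\sl Let $(\bbe,\bbg)$ be any pair of subequations in $\Sym(\bbr^2)$. Then every $\bbh_{\bbe,\bbg}$-harmonic is canonical.}
\medskip

The starting point is that the mirror, which in [8] governs existence, also governs regularity (Theorem 3.1). For ordinary equations this gives the following.

\Theorem{3.2} {\sl Let $\bbf\ss\Sym(\bbr^2)$ be a non-empty proper subequation which is not a half-space $\{A:A(v,v)\ge c\}$. Then every solution of $\partial\bbf$ is locally Lipschitz, its second derivatives are Radon measures, and it is twice differentiable almost everywhere.}
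\medskip

The excluded equations $u_{vv}=c$ have nowhere differentiable solutions. Under uniform ellipticity much more is known: the $C^{2,\alpha}$ estimate of Nirenberg [9] in the plane, and twice differentiability almost everywhere in all dimensions [14]. The point of Theorem 3.2 is that it assumes nothing beyond $\bbf+\cp\ss\bbf$. The same method shows that every continuous operator $f(x,u,D^2u)$ in the plane is single-valued (Corollary 3.6). By the planar example of [13], one cannot allow $Du$ here as well.

\Head{First-Order Equations}

For a continuous function $u$, let $K^+(u)$ and $K^-(u)$ be the closures of the sets of gradients of all its upper and all its lower test functions.

\Theorem{5.1} {\sl If $u$ is continuous on a non-empty open subset of $\bbr^2$, then $K^+(u)\cap K^-(u)\ne\emptyset$. Hence every continuous operator $f(Du)$ in the plane is single-valued.}

\Theorem{6.1} {\sl For each $n\ge3$ there is a continuous function $u$ on a cube in $\bbr^n$, and a smooth $f:\bbr^n\to[0,1]$, such that $u$ solves $f(Du)=c$ for every $c\in[0,1]$.}
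\medskip

Theorem 6.1 is new for $n=3$. Its proof builds on the polygon construction of [13].

Sections 5 and 6 are independent of the rest of the paper and of each other.

\Sec{2. Saddle Functions and the Mirror.}

Until Section 6 we work in $\bbr^2$. We write $Q_A(x)=\half A(x,x)$. A function is {\sl twice differentiable} at a point if it has a second-order Taylor expansion there. If an $\bbh_{\bbe,\bbg}$-harmonic is twice differentiable at $x$, then its Hessian at $x$ lies in $\bbh$.

\Def{2.1} A continuous function $W$ is {\bf subaffine} if none of its upper test Hessians is negative definite. Equivalently [6], for each affine function $\ell$ and compact set $T$, the maximum of $W-\ell$ on $T$ is attained on $\partial T$. It is a {\bf saddle function} if $W$ and $-W$ are both subaffine.
\medskip

These notions are invariant under affine changes of variables.

\Lemma{2.2} {\sl Let $h$ be $\bbh_{\bbe,\bbg}$-harmonic. If $A\notin\Int\bbe$, then $h-Q_A$ is subaffine. If $A\in\bbh^*$, then $h-Q_A$ is a saddle function.}

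\pf An upper test Hessian $B<A$ of $h$ lies in $\bbe$ and forces $A\in\Int\bbe$. If $A\in\bbg$, then every $B>A$ lies in $\Int\bbg$, so it is not a lower test Hessian.\qed

\medskip
The next lemma will be our source of topological information.

\Lemma{2.3} {\sl Let $W$ be subaffine near a compact convex set $R$ with $0\in\Int R$. Suppose that $W(0)=0$ and $W\le Q_C$ near $0$, where $C(e,e)<0$ for some unit vector $e$. Let $N_\pm$ be the component of $\{W<0\}\cap R$ which contains $\pm te$ for all small $t>0$. Then $N_+\neq N_-$. If $W$ is a saddle function, then $N_+$ and $N_-$ both meet $\partial R$.}

\pf Take $e$ along the $x$-axis, so that $W\le-\alpha x^2+\beta y^2$ near $0$ with $\alpha,\beta>0$. Fix a small $t>0$, and suppose that a path $\gamma$ in $\{W<0\}\cap R$ joins $te$ to $-te$. Close it up along the $x$-axis, going around the origin on either the upper or the lower semicircle of a small radius $\rho$. The winding numbers of the two resulting loops about $0$ differ by one. So one of them, say the upper, is non-zero.

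Choose $s>0$ with $W-sy<0$ on $\gamma$, and then take $\rho<s/\beta$. Then $W-sy<0$ on the whole loop, while it vanishes at $0$. This contradicts the maximum principle. The last assertion is the minimum principle.\qed

\Sec{3. The Regularity Theorem.}

\Theorem{3.1} {\sl Let $h$ be continuous on an open subset of $\bbr^2$. Suppose that $h-Q_A$ is a saddle function for all $A$ in a connected set $\cs\ss\Sym(\bbr^2)$ which is not contained in an affine plane. Then $h$ is locally Lipschitz, $D^2h$ is a Radon measure, and $h$ is twice differentiable almost everywhere.}
\medskip

By Lemma 2.2 this applies to all $\bbh_{\bbe,\bbg}$-harmonics whenever $\bbh^*$ contains such a set, and in particular whenever $\Int\bbh^*\ne\emptyset$.

\Theorem{3.2} {\sl The conclusions of Theorem 3.1 hold for every solution of $\partial\bbf$, where $\bbf$ is any non-empty proper subequation other than a half-space $\{A(v,v)\ge c\}$.}

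\pf The mirror is $\partial\bbf$ itself, which is connected. If it lies in a plane, then $\bbf=\{\langle C,A\rangle\ge c\}$ with $C\ge0$. Rank one has been excluded, so $C>0$ and the solutions are smooth.\qed

\Ex{3.3} Every convex function of $x_1$ solves $\lambda_{\min}(D^2u)=0$, so the conclusions cannot be improved to $C^1$ or to $W^{2,1}$. In $\bbr^3$ every continuous function of $x_1$ solves the middle eigenvalue equation $\lambda_2(D^2u)=0$, so the dimension cannot be raised.

\Head{Lipschitz Continuity}

The gradient bound for saddle functions in terms of their boundary curve is due to Rad\'o [10] and von Neumann [15]. We need an interior statement, which resembles Alexandrov's theorem [1] that planar Monge--Amp\`ere singularities propagate along segments.

\Prop{3.4} {\sl Let $h$ be continuous near the closed disk $\ol B_b(z_0)$, and not Lipschitz on any neighborhood of $z_0$. Then there is a unit vector $v$ with the following property. Whenever $h-Q_A$ is a saddle function, it is affine on one of the two segments $[z_0,z_0\pm bv]$.}

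\pf We first find suitable test functions. Fix a small $r>0$ and a large $L$. There are $x_1,x_2\in B_r(z_0)$ with $h(x_2)-h(x_1)>L|x_2-x_1|$. The function
$$
h(x)-h(x_1)-L\bigl(|x-x_1|-|x-x_1|^2\bigr)
$$
is positive at $x_2$, and it is negative on $\partial B_{2r}(x_1)$ if $L$ is large enough. So it has an interior maximum at a point other than $x_1$. Letting $r\to0$ and $L\to\infty$, we obtain upper test functions $\varphi_k$ at points $z_k\to z_0$, and unit vectors $e_k\to e$, with
$$
D\varphi_k=L_ke_k,\qquad L_k\to\infty,\qquad D^2\varphi_k(e_k,e_k)\to-\infty .
$$
Set $v=e^\perp$.

Suppose that $f=h-Q_A$ is a saddle function. Put $p_k=L_ke_k-Az_k$ and
$$
V_k(X,y)=f\Bigl(z_k+X\frac{p_k}{|p_k|^2}+y\frac{p_k^\perp}{|p_k|}\Bigr)-f(z_k),
\qquad g(y)=f(z_0+yv)-f(z_0).
$$
The $V_k$ are saddle functions. They converge uniformly to $g(y)$ on $R=[-M,M]\times[-b,b]$, where $M=1+\max|g|$. For large $k$, the function $W=V_k-X$ is positive on the left side of $R$ and negative on the right side, and Lemma 2.3 applies to it. One of $N_\pm$, call it $N$, misses the right side. Hence $N$ reaches the top or the bottom of $R$. We may assume it reaches the top for infinitely many $k$, and we show that $g$ is affine on $[0,b]$.

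If not, there are $0<y_-<y_+<b$ and an affine function $\ell(y)$ such that $d=g-\ell$ vanishes at $y_\pm$ but is not identically zero between them. The component $N$ contains a path $\gamma$ which crosses $S=[-M,M]\times[y_-,y_+]$ from bottom to top. Consider the saddle function
$$
\Psi\ =\ W+\half(X-\ell)\ =\ \half d+(V_k-g)+\half(g-X).
$$
Let $\e=\max|V_k-g|$, which is as small as we like. In what follows ``left'' and ``right'' refer to points at the same height. We have:

\smallskip
(a) At or to the right of a point with $W\le0$, one has $X\ge g-\e$, and so $\Psi\le\half d+2\e$.

(b) At or to the left of a point with $W\ge0$, one has $X\le g+\e$, and so $\Psi\ge\half d-2\e$.

(c) If a point of $\gamma$ lies to the left of a zero of $W$, then $\Psi$ is strictly smaller at that point than at the zero.
\smallskip

{\sl Case 1: $\max d>0$.} Let $T$ be the complement in $S$ of the component of $S\sim\gamma$ which contains the left side. Every point of $T$ is at or to the right of a point of $\gamma$, so (a) holds on $T$. Let $z(y)$ be the rightmost zero of $W$ at height $y$. The segment from $z(y)$ to the right side misses $N$. Hence $z(y)\in T$, and $z(y)$ lies to the right of all points of $\gamma$ at that height.

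By (b), $\Psi(z(y))\ge\half d(y)-2\e$. So for small $\e$ the maximum of $\Psi$ on $T$ is not attained on the top or the bottom, where $d=0$. It is not attained on the right side, where $\Psi\le\half d+\e-\half$. By (c) it is not attained on $\gamma$. These sets cover $\partial T$, which is a contradiction.

{\sl Case 2: $\min d<0$.} Let $C$ be the component of $\{W<0\}\cap S$ containing the right side, and let $T=S\sim C$. Then (b) holds on $T$. Also $\gamma\ss T$, and (a) holds on $\gamma$. As before, for small $\e$ the minimum of $\Psi$ on $T$ is not attained on the top, the bottom or the left side.

The rest of $\partial T$ consists of points of $\ol C$ where $W=0$. The connected set $\ol C$ contains the right side and misses $\gamma$. Since $\gamma$ separates the two sides, each of these points has a point of $\gamma$ to its left. By (c) the minimum is not attained there either, which is again a contradiction.\qed

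\Head{Second Derivatives}

For $f\in W^{1,2}_{\rm loc}$ define the distribution
$$
\Det D^2f=\partial_1\partial_2(f_1f_2)-\half\partial_1^2(f_2^2)-\half\partial_2^2(f_1^2).
$$
It is continuous under strong $W^{1,2}$ convergence, and it equals $\det D^2f$ if $f\in W^{2,2}_{\rm loc}$.

\Lemma{3.5} {\sl If $f$ is a Lipschitz saddle function, then $\Det D^2f\le0$.}

\pf Fix a disk $B$ with closure in the domain, and let $L>0$ be a Lipschitz constant for $f$. For small $\e$ set
$$
\psi_-(x)=\sup_z\bigl\{f(x+z)-|z|^2/\e\bigr\}-\e L^2,\qquad
\psi_+(x)=\inf_z\bigl\{f(x+z)+|z|^2/\e\bigr\}+\e L^2 .
$$
Near $\ol B$ we have $\psi_-<f<\psi_+$ and $|\psi_\pm-f|\le\e L^2$. The functions $\psi_-$ and $-\psi_+$ are subaffine and quasi-convex.

Let $w$ minimize the Dirichlet integral on $B$ among the functions in $f+W_0^{1,2}(B)$ which lie between $\psi_-$ and $\psi_+$. We use the standard facts about this obstacle problem [11]. One has $\Delta w\le0$ where $w<\psi_+$, and $\Delta w\ge0$ where $w>\psi_-$. Since $\Delta\psi_-$ is bounded below and $\Delta\psi_+$ is bounded above, the Lewy--Stampacchia inequality gives $\Delta w\in L^\infty$. Hence $w\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $w$ is twice differentiable almost everywhere.

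At almost every point, $D^2w$ is not definite. Off the obstacles its trace is zero. Where $w=\psi_-$ its trace is $\le0$, and it is not negative definite because $w$ touches the subaffine function $\psi_-$ from above. The case $w=\psi_+$ is symmetric. Thus $\Det D^2w\le0$.

As $\e\to0$ we have $w\to f$ uniformly, while $\|Dw\|_2\le\|Df\|_2$. So $w\to f$ strongly in $W^{1,2}(B)$.\qed

\medskip\noindent{\bf Proof of Theorem 3.1.} For each unit vector $v$, the function $A\mapsto A(v,v)$ is non-constant on the connected set $\cs$, so it takes infinitely many values. Proposition 3.4 allows at most two. Hence $h$ is locally Lipschitz.

We now compare determinants, as \v Sver\'ak [12] does for differential inclusions. By Lemma 3.5, for each $A\in\cs$ the distribution
$$
\Det D^2(h-Q_A)=\Det D^2h-\langle{\rm cof}\,A,D^2h\rangle+\det A
$$
is $\le0$, and so it is a Radon measure. Subtracting, $\langle{\rm cof}(A-A'),D^2h\rangle$ is a measure for all $A,A'\in\cs$. These differences span $\Sym(\bbr^2)$, so $D^2h$ is a measure.

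Finally, $Dh$ has locally bounded variation. By [4, \S 6.1] and the differentiation of measures, for almost every $z$ there is a quadratic polynomial such that its difference $\phi$ from $h$ satisfies
$$
\phi(z)=0,\qquad \int_{B_r(z)}|D\phi|=o(r^3),\qquad |D^2\phi|(B_r(z))=o(r^2).
$$
In the plane, ${\rm osc}_{B_r}\phi\le C\bigl(r^{-1}\int_{B_r}|D\phi|+|D^2\phi|(B_r)\bigr)$, by the embedding $W^{2,1}\ss L^\infty$. Hence $\phi=o(r^2)$ on $B_r(z)$.\qed

\Cor{3.6} {\sl Every continuous operator $f(x,u,D^2u)$ in the plane is single-valued.}

\pf Suppose that $u$ solves $f=\psi_1$ and $f=\psi_2$, with $\psi_2<c<\psi_1$ on an open set. Take an upper test Hessian $A^+$ at a point of this set. Then $f(x,u(x),A^+)>c$ for all nearby $x$. At one such point $x_0$ there is a lower test Hessian $A^-$, and $f(x_0,u(x_0),A^-)<c$. So $f(x_0,u(x_0),A_0)=c$ for some $A_0$.

By continuity, no matrix $A$ near $A_0$ is an upper or a lower test Hessian at a point near $x_0$. A matrix above an upper test Hessian is again one, and similarly below. Hence $u-Q_A$ is a saddle function near $x_0$ for all $A$ in a ball. By Theorem 3.1, $u$ is twice differentiable at some point near $x_0$. There $\psi_1\le f\le\psi_2$, a contradiction.\qed

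\Sec{4. Every Harmonic in the Plane Is Canonical.}

\Theorem{4.1} {\sl Let $(\bbe,\bbg)$ be any pair of subequations in $\Sym(\bbr^2)$. Then every $\bbh_{\bbe,\bbg}$-harmonic is canonical.}

\Cor{4.2} {\sl In the plane the answer to each of (Q1), (Q2) and (Q3) is no.}

\pf The theorem answers (Q2). If $\bbh\ss\{{\rm tr}\,A=0\}$ and $h$ is canonical, then $\pm h$ are both subharmonic. This answers (Q3). If $\partial\bbe$ and $\partial\bbg$ are disjoint graphs, we may assume $\bbe\ss\Int\bbg$, so that $\bbh=\emptyset$. A common solution would be $\bbh_{\bbe,\bbg}$-harmonic, and so it would have no upper test functions at all.\qed

\medskip
Theorem 3.1 will show that $D^2h\in\bbh$ almost everywhere. The difficulty is the singular part of $D^2h$, which we detect with the following variant of Jensen's lemma [2, Lemma A.3].

\Lemma{4.3} {\sl Let $\phi$ be continuous on a closed disk. Suppose that for all $p$ in a non-empty open set, $\phi-p\cdot x$ attains its maximum only at interior points. Let $Z$ be the set of all these points. Then either $Z$ is not a null set, or there are such a $p$, a corresponding $z\in Z$, and a unit vector $e$, such that for every $\Lambda$
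$$
\phi(z+x)\le\phi(z)+p\cdot x-\half\Lambda(e\cdot x)^2\qquad\text{for $x$ near $0$.}
$$}

\pf The function $g(p)=\max(\phi-p\cdot x)$ is convex. At almost every $p$ it is twice differentiable, with Hessian $S\ge0$, and the maximum point is $z=-Dg(p)$. If $S$ is invertible almost everywhere, the area formula shows that $Z$ is not null. Otherwise choose $p$ and $e$ with $Se=0$. For $\e>0$ and small $\pi$,
$$
\phi(z+x)\le g(p+\pi)+(p+\pi)\cdot(z+x)\le\phi(z)+p\cdot x+\pi\cdot x+Q_{S+\e I}(\pi).
$$
Take $\pi=-(S+\e I)^{-1}x$, and note that $(S+\e I)^{-1}\ge\e^{-1}e\otimes e$.\qed

\medskip\noindent{\bf Proof of Theorem 4.1.} Let $h$ be $\bbh_{\bbe,\bbg}$-harmonic. Its lower test Hessians lie in the closed set $\bbk=\ \sim\Int\bbg$, which satisfies $\bbk-\cp\ss\bbk$ and $\bbh=\bbe\cap\bbk$. By the symmetry $h\to-h$, it suffices to show that $h$ is $\ol{\bbh+\cp}$-subharmonic.

Suppose that an upper test Hessian $A$ at the origin lies outside $\ol{\bbh+\cp}$. For small $\delta>0$, so does $A+4\delta I$. Subtract $Q_{A+3\delta I}$ and an affine function from $h$, divide by $\delta$, and transform the subequations accordingly. We may then assume that $h(0)=0$, that $h\le-|x|^2$ on a disk $\ol B_{3r}$, and that
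$$
\text{no matrix in $\bbh$ is $\le I$.}\eqno(4.1)
$$

\Step{1. A crease} The set $\bbk$ is non-empty, so it contains matrices $\le I$. By (4.1), $\bbe$ is a proper subset of $\Sym(\bbr^2)$. Since $-2I\in\bbe$, we have $-t_0I\in\partial\bbe$ for some $t_0\ge2$. Again by (4.1), every $A\in\partial\bbe$ with $A\le I$ lies in $\Int\bbg$, and hence in $\bbh^*$. The matrices near $-t_0I$ and outside $\bbe$ form an open subset of $\bbh^*$. So Theorem 3.1 applies to $h$.

Apply Lemma 4.3 to $\phi=h+\half|x|^2$ on $\ol B_{3r}$, with $|p|<r/2$. The set $Z$ lies in $B_r$. By (4.1), $h$ is not twice differentiable at any point of $Z$, so $Z$ is null and the second alternative holds. Move the origin to $z$ and subtract an affine function. Then $h(0)=0$, $h$ is $L$-Lipschitz on $\ol B_{2r}$ for some $L$, and
$$
h\le-\half|x|^2\ \text{ on }\ol B_{2r},\qquad
h\le-\half|x|^2-\half\Lambda(e\cdot x)^2\ \text{ near $0$, for every }\Lambda.\eqno(4.2)
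$$

\Step{2. A segment} We claim that there are a unit vector $v$ and $\tau\ge1$ with
$$
h(\rho v)=-\half\tau\rho^2\ \text{ for }0\le\rho\le r,\qquad\text{and}\qquad
\{A:A(v,v)\ge-\tau\}\ss\bbe.\eqno(4.3)
$$
Fix $\kappa>0$ and $M>\max(4L/r,\,2L^2/\kappa)$. For a unit vector $\xi$, let $t=t(\xi)$ be the least number $\ge0$ such that
$$
A_\xi=-M\,\xi^\perp\otimes\xi^\perp-tI\ \notin\ \Int\bbe .
$$
Then $t(\xi)$ is continuous and even, and $t\le t_0$. In coordinates $(x,y)$ along $(\xi,\xi^\perp)$,
$$
W_\xi=h-Q_{A_\xi}=h+\half tx^2+\half(M+t)y^2 .
$$
This function is subaffine. By (4.2), Lemma 2.3 applies in $\ol B_{2r}$ with the direction $e$, and gives distinct components $N_\pm(\xi)$.

Both components reach $\partial B_{2r}$. If $t>0$, this is because $A_\xi\in\partial\bbe$ and $A_\xi\le I$, so that $A_\xi\in\bbh^*$. If $t=0$, then by (4.2) $W_\xi$ is negative on both open half-lines in the directions $\pm\xi$. Near $0$ it lies below a quadratic form which is negative on $e$ and on $\xi$. The negative set of such a form is connected, or has two components exchanged by the map $-I$. So each of $N_\pm(\xi)$ contains one of the half-lines.

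Suppose now that for every $\xi$ there is $\rho\in(0,r]$ with $|W_\xi(\rho\xi)|>\kappa$. Fix $\xi$, and take any $\rho_\pm\in(0,r]$ with $|W_\xi(\pm\rho_\pm\xi)|>\kappa$. Consider the rectangle $[-\rho_-,\rho_+]\times[-r,r]$. On its horizontal sides $W_\xi>0$. On a vertical side, $W_\xi$ increases with $|y|$ when $|y|\ge L/(M+t)$, and for smaller $|y|$ it stays within $\kappa$ of its value at $y=0$. So the negative set on that side is either empty or an interval containing $y=0$. Both $N_+(\xi)$ and $N_-(\xi)$ cross the boundary of the rectangle. Therefore one of them contains $\rho_+\xi$ and the other contains $-\rho_-\xi$.

Let $\Theta$ be the set of $\xi$ for which $N_+(\xi)$ contains a point $\rho\xi$ with $0<\rho\le r$ and $W_\xi(\rho\xi)<-\kappa$. We have just shown that exactly one of $\xi$ and $-\xi$ lies in $\Theta$. But $\Theta$ is open: a compact path on which $W_\xi<0$ keeps this property when $\xi$ is perturbed, and by (4.2) all the $W_\xi$ are negative on a common segment $(0,s]\,e$. This is impossible, because the circle is connected.

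So for some $\xi$ we have $|h(\rho\xi)+\half t\rho^2|\le\kappa$ on $[0,r]$. Let $\kappa\to0$ and $M\to\infty$, and pass to limits $\xi\to v$ and $t\to\tau$. This gives the first part of (4.3), and (4.2) gives $\tau\ge1$. In particular $t>0$ eventually, so $A_\xi\in\bbe$. Any $A$ with $A(v,v)>-\tau$ is eventually $\ge A_\xi$. This gives the second part.

\Step{3. The contradiction} Use coordinates $(x,y)$ with $y$ along $v$. Then
$$
\text{no matrix $B\in\bbk$ has $B_{22}\ge-\tau$.}\eqno(4.4)
$$
Indeed, by lowering $B_{22}$ to $-\tau$ and making $B_{11}$ very negative we would get a matrix $\le I$ in $\bbk$. By (4.3) it would lie in $\bbe$, contradicting (4.1).

For $0<\e<1$ set
$$
k(X,y)=\e^{-1}\bigl(h(\e X,y)+\half\tau y^2\bigr)
$$
on the disk of radius $r/2$ about $c=(0,r/2)$. By (4.3), $|k|\le Lr$. If $C$ is a lower test Hessian of $k$, then
$$
B=\begin{pmatrix}C_{11}/\e&C_{12}\\ C_{12}&-\tau+\e C_{22}\end{pmatrix}
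$$
lies in $\bbk$, and so $C_{22}<0$. If $C$ is the Hessian of $k$ at a point of twice differentiability, the same is true and moreover $B\in\bbh$.

Choose $N$, independent of $\e$, so that Lemma 4.3 applies to $-k-\half N|\cdot-c|^2$ for $|p|<1$. In the first alternative, $k$ has a point of twice differentiability with $C\ge-NI$. In the second, $-NI+\Lambda\,e'\otimes e'$ is a lower test Hessian for some unit vector $e'$ and all $\Lambda$, and $C_{22}<0$ forces $e'$ to lie along the $X$-axis. In either case we obtain $C\ge-NI$ with $C_{22}<0$ and $B\in\bbk$, such that $C_{11}\ge N$ or $B\in\bbh$. Note that
$$
C_{12}^2\le N(C_{11}+N).
$$

If $C_{11}\ge N$, this gives $C\ge\diag(0,-3N)$, and so $\diag(0,-\tau-3N\e)\in\bbk$. By (4.4) that cannot happen along a sequence $\e\to0$. So for all small $\e$ we have $B\in\bbh$, with $B_{12}$ bounded and $B_{22}\to-\tau$.

If $B_{11}\to-\infty$ along a subsequence, then eventually $B\le I$, contradicting (4.1). Otherwise we can lower $B_{11}$ to a fixed value and pass to a limit in $\bbk$, contradicting (4.4).\qed

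\Sec{5. First-Order Equations in the Plane.}

\Theorem{5.1} {\sl If $u$ is continuous on a non-empty open subset of $\bbr^2$, then $K^+(u)\cap K^-(u)\ne\emptyset$. Hence every continuous operator $f(Du)$ in the plane is single-valued.}
\medskip

The second statement follows from the first. If $u$ solves $f=\psi_1$ and $f=\psi_2$, and $\psi_1\ge c_1>c_2\ge\psi_2$ on an open set, then on that set $f\ge c_1$ on $K^+$ and $f\le c_2$ on $K^-$.

The proof shows that if $K^+$ and $K^-$ were disjoint, they would be separated by parallel lines, and the problem would be one-dimensional.

\Def{5.2} A point $p$ of a closed set $K\ss\bbr^2$ is a {\bf convex point} if, near $p$, the set $K$ lies in a closed disk which has $p$ on its boundary.

\Prop{5.3} {\sl Every convex point of $K^+$ belongs to $K^-$, and vice versa.}

\pf After subtracting a linear function, rotating, and multiplying $u$ by a constant, we may assume that the point is $0$ and that
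$$
K^+\cap B_2\ \ss\ \{p_2>0\}\cup\{0\}.
$$
Suppose that $0\notin K^-$. Fix $0<t<1/100$. Choose $0<\rho<t$ so that the disks $Z_\pm=\ol B_\rho((\mp t,0))$ miss $K^+$. Put $\ell=1/\rho$. The segment $Z_0=[-1,1]\times\{-t/\ell\}$ also misses $K^+$.

Take a point $x_0$ where $u$ has an upper test function with a very small gradient, and put $v(x)=(u(x_0+\lambda x)-u(x_0))/\lambda$. For small $\lambda$ we have
$$
v(0)=0\qquad\text{and}\qquad v\le t\ \text{ on }\ol B_{10\ell},
$$
and the test gradients of $v$ lie in $K^\pm$.

Let $Z$ be one of our three convex sets, and $\phi_Z$ its support function. From each $z\in B_{10\ell}$ there is a path to $\partial B_{10\ell}$ along which
$$
t\ \ge\ v(x)\ >\ v(z)+\phi_Z(x-z)-t.\eqno(5.1)
$$
Indeed, a mollification $\phi$ of $\phi_Z$ has gradient in $Z$, so $v-\phi(\cdot-z)$ has no local maximum. Every component of a strict superlevel set of this function therefore reaches the boundary. Here
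$$
\phi_{Z_\pm}(x)=\rho|x|\mp tx_1,\qquad \phi_{Z_0}(x)=|x_1|-tx_2/\ell .
$$
We use (5.1) to build the four sides of a loop. In each case the bounds keep the path away from $\partial B_{10\ell}$ until it stops, so it does reach its stopping line.

{\sl The bottom.} Follow the $Z_\pm$-path from $0$ until it first meets $x_1=\pm1$, at a point $z_\pm$. On these two paths $v>-2t$ and $|x|<3t\ell$.

{\sl The sides.} Follow the $Z_0$-path from $z_\pm$ until it first meets $x_2=\ell$. On it $v>-5t$, $|x_1\mp1|<6t$ and $x_2>-5\ell$.

{\sl The top.} Take a point $z$ of the left side at height $\ell/2$, and follow the $Z_+$-path from $z$ until it first meets $x_1=2$. On it $v>-10t$ and $|x-z|<11t\ell$. Hence it crosses the right side.

We obtain a loop on which $v>-10t$. Its four arcs lie, in order, in the half-planes
$$
x_2<0.03\,\ell,\qquad x_1>\half,\qquad x_2>0.39\,\ell,\qquad x_1<-\half .
$$
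Since $\ell>100$, it winds once around the disk of radius $\half$ centered at $c=(0,\ell/5)$. Since $0\notin K^-$, the function $v$ has no local minimum, and so $-10t\le v\le t$ on that disk. Then $v+100t|x-c|^2$ has a minimum in the interior of the disk. This gives a point of $K^-$ within $100t$ of the origin. As $t$ was arbitrary, $0\in K^-$ after all. The other assertion follows by considering $-u$.\qed

\medskip
The next lemma is a form of Tietze's classical theorem on local convexity.

\Lemma{5.4} {\sl If a closed set $K\ss\bbr^2$ has no convex points, then every component of its complement is convex.}

\pf Components are polygonally connected. So it suffices to show that if the sides $[a,b]$ and $[b,c]$ of a triangle miss $K$, then the triangle misses $K$. Suppose not. After prolonging these sides slightly beyond $a$ and $c$, we may assume that $K$ meets the interior of the triangle. Let $\ell$ be an affine function which vanishes on $[a,c]$ and is positive at $b$. For small $\e>0$, the maximum of $\ell(p)+\e|p|^2$ over the part of $K$ in the triangle is attained at an interior point. This is a convex point.\qed

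\medskip\noindent{\bf Proof of Theorem 5.1.} The sets $K^\pm$ are non-empty. Suppose they are disjoint. By Proposition 5.3 and Lemma 5.4, the components of the complement of each of them are convex.

Let $O$ be a component of $\sim K^+$ which meets $K^-$. Then $O$ is a strip or a half-plane. For otherwise $\partial O$ is connected and its convex hull is $\ol O$. Since $\partial O\ss K^+$, it lies in a single convex component of $\sim K^-$, and then $\ol O$ misses $K^-$.

Thus each point of $K^-$ lies in an open strip or half-plane which misses $K^+$ and is bounded by lines in $K^+$. The same holds with the signs reversed. A line in $K^+$ cannot meet a line in $K^-$, so all these lines are parallel, say horizontal.

Let $S^\pm\ss\bbr$ be the closure of the set of heights $p_2$ of points of $K^\pm$. The closed interval between the height of a point of $K^+$ and that of a point of $K^-$ contains the height of a line in $K^+$ and the height of a line in $K^-$. So a point of $S^+\cap S^-$ would be the height of a line lying in both sets. Hence $S^+\cap S^-=\emptyset$, and there is some $\beta\notin S^+\cup S^-$.

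Now restrict $u$ to a vertical segment, obtaining $g(y)=u(x_0,y)$. Suppose that $\psi$ is smooth and that the maximum of $g-\psi$ on some interval exceeds both end values. Then $u-\psi(y)-N(x-x_0)^2$ has a local maximum for large $N$, and so $\psi'$ takes a value in $S^+$ on that interval. The same holds for minima and $S^-$.

Taking $\psi=\beta y$ shows that $g-\beta y$ is monotone. So $g$ is differentiable at some $y_0$. Taking $\psi=g'(y_0)y\pm\e(y-y_0)^2/r$ on $[y_0-r,y_0+r]$, with $r$ small, shows that $g'(y_0)$ is within $2\e$ of both $S^+$ and $S^-$. As $\e$ is arbitrary, this is a contradiction.\qed

\Sec{6. A First-Order Example in Dimension Three.}

\Theorem{6.1} {\sl For each $n\ge3$ there is a continuous function $u$ on a cube in $\bbr^n$ with $K^+(u)\cap K^-(u)=\emptyset$. Consequently there is a smooth $f:\bbr^n\to[0,1]$ such that $u$ solves $f(Du)=c$ for every $c\in[0,1]$.}
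\medskip

For the second statement take $f=1$ on $K^+$ and $f=0$ on $K^-$. If $c_1<c_2$ are regular values of $f$ in $(0,1)$, the sets $\{f\ge c_i\}$ are constant coefficient subequations with disjoint boundaries and a common solution. So once gradient dependence is allowed, the answer to (Q1) in $\bbr^3$ is yes.

By adding dummy variables it suffices to treat $n=3$. The function will be
$$
u(x,y)=a(x)+y\,b(x),\qquad x\in(-1,1)^2,\quad |y|<1 .
$$
Every test gradient of $u$ has the form $(p,b(x))$, where $p$ is a test gradient of $a+yb$ at $x$ of the same kind.

The subdivision of polygons by cusped ridges and valleys, with the tilting of direction at each stage, is taken from Tran and Yu [13]. They use two more variables to record the point $x$. We have only one number, $b(x)$, to do this. The new device is to cut each polygon along Cantor sets of lines where there are no test functions. This allows $b$ to be constant on every piece of a ridge or valley.

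\Head{The Function $a$}

Let $C\ss[0,1]$ be the middle-thirds Cantor set. The function $\dist(\cdot,C)^{-1/4}$ is integrable. Let $\omega:[0,1]\to[0,1]$ be the average of its normalized primitive and the Cantor function. Then $\omega$ is increasing, and it is $C^1$ off $C$ with $\omega'\ge c_0>0$. Also $\omega'\to\infty$ as one approaches $C$, and at each point of $C$ the difference quotients of $\omega$ tend to $+\infty$.

\Def{6.2} A {\bf cell} for a function $a$ is a bounded open convex polygon $P$ on which $a$ is $C^1$, together with a unit vector $e$ and a constant $\kappa\ge1$, such that
$$
\partial_ea\ge2,\qquad |Da|\le\kappa\,\partial_ea,\qquad\text{and}\qquad \partial_ea\to\infty\ \text{ at }\partial P .
$$
Its {\bf level} is $\min_P\partial_ea$.
\medskip

The square $(-1,1)^2$, with the diagonal direction, is a cell for $a_0=2\arcsin x_1+2\arcsin x_2$. It is the cell of generation $0$.

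We now subdivide a cell $P$ of generation $k$. Use orthonormal coordinates $(s,t)$ along $(e,e^\perp)$. Choose a smooth function $\alpha$ on $P$ with
$$
0<\alpha\le2^{-k-3}\dist(\cdot,\partial P),\qquad |D\alpha|\le\tfrac18 .
$$
A small multiple of the product of the affine functions defining $P$ will do. For a large integer $N$, set
$$
w(t)=\omega\bigl(\dist(Nt,2\bbz)\bigr),\qquad C'=\{t:\dist(Nt,2\bbz)\in C\}.
$$
The lines $Nt\in\bbz$ cut finitely many chords from $P$. The $s$-coordinates of their endpoints divide the $s$-range of $P$ into finitely many intervals. Let $\tau(s)$ be a continuous increasing function, with values in $[0,1]$, which is an affinely rescaled copy of $\omega$ on each of these intervals. Let $C''$ be the union of the corresponding copies of $C$. Define
$$
\wt a=a+\alpha\cdot\bigl(\tau(s)+w(t)\bigr),\qquad S(P)=\{(s,t)\in P: s\in C''\text{ or }t\in C'\}.
$$

The components of $P\sim S(P)$ are convex polygons, which we call the {\bf children} of $P$. On each of them $w'$ has a fixed sign. Let $e'$ be the unit vector along $e\pm\delta e^\perp$, with that sign and with $\delta=1/(4\kappa)$. From
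$$
D\wt a=Da+(\tau+w)D\alpha+\alpha\tau'e+\alpha w'e^\perp
$$
we get
$$
\partial_{e'}\wt a\ \ge\ m:=\tfrac14\partial_ea+\half\delta\alpha\,(\tau'+|w'|),\qquad |D\wt a|\le\kappa'm
$$
for some constant $\kappa'$. The function $m$ tends to $\infty$ at $\partial P\cup S(P)$. Since $|w'|\ge c_0N$, and $\alpha$ is bounded below on each sublevel set of $\partial_ea$, we can choose $N$ so that $m\ge{\rm level}(P)+1$ everywhere. Then the children are cells for $\wt a$, of generation $k+1$. The sublevel sets of $m$ are compact in $P\sim S(P)$, so only finitely many children have level below any given bound.

The {\bf walls} of $P$ are the components of $\{(s,t)\in P:Nt\in\bbz,\ s\notin C''\}$. A wall is a {\bf ridge} if $Nt$ is odd and a {\bf valley} if $Nt$ is even. The closure of a wall lies in $P$, because $C''$ accumulates at the ends of each chord. Along a wall,
$$
\partial_e\wt a\ge\half\partial_ea+\alpha\tau'.
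$$
Call the infimum of $\partial_e\wt a$ the {\bf level} of the wall. It is at least half the level of $P$, and only finitely many walls of $P$ have level below any given bound.

Let $a_{k+1}$ be obtained from $a_k$ by subdividing all the cells of generation $k$. The $a_k$ are continuous and converge uniformly to a function $a$. Cells of generation $k$ have level at least $k+2$. Counting all generations together, we conclude that
$$
\text{for each $R$, only finitely many walls have level $\le R$.}\eqno(6.1)
$$

\Head{The Function $b$}

For a cell $P$, let $\sigma''(s)$ and $\sigma'(t)$ be the non-decreasing functions assembled from copies of the Cantor function on the copies of $C$ in $C''$ and $C'$. The map $(\sigma'',\sigma')$ is constant on each child and each wall of $P$. The fiber which contains a wall is the closure of that wall.

Enumerate the walls of all generations as $\Gamma_1,\Gamma_2,\dots$. If $\Gamma_i$ is a wall of $P$, define $\beta_i=\chi_i(\sigma'',\sigma')$ on $P$ and $\beta_i=0$ elsewhere. Here $\chi_i\ge0$ is a Lipschitz function, equal to $1$ at the image of $\Gamma_i$. We take its support so small that $\beta_i$ has compact support in $P$ and vanishes on the other lines $Nt\in\bbz$.

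Choose $\eta_i>0$ so small that $\eta_i\beta_i\le2^{-i-2}\dist(\cdot,\partial P)$ and
$$
\eta_i|\beta_i(x')-\beta_i(x)|\le2^{-i-1}\max\{\alpha(x),\alpha(x')\}\,\bigl(|\tau(s')-\tau(s)|+|w(t')-w(t)|\bigr)\eqno(6.2)
$$
whenever $x=(s,t)$ and $x'=(s',t')$ lie in $P$, with $t$ and $t'$ in a common interval $[j/N,(j+1)/N]$. This is possible because $\alpha$ is bounded below on the support of $\beta_i$, and the increments of the Cantor function are at most twice those of $\omega$.

Set $b=\sum_i\xi_i\eta_i\beta_i$, with $\xi_i\in[0,1]$. Each $\beta_i$ is constant on every wall of every generation, and hence so is $b$. Given a ridge and a valley, let $\Gamma_i$ be one of the two whose generation is not earlier than that of the other. Then $\beta_i$ equals $1$ on $\Gamma_i$ and $0$ on the other wall. There are countably many such pairs. So if the $\xi_i$ are independent and uniformly distributed, then almost surely
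$$
\text{the value of $b$ on a ridge never equals its value on a valley.}\eqno(6.3)
$$
Fix such a choice. Let $b_k$ be the part of the sum which comes from cells of generation $<k$. It is constant on each cell of generation $k$, and $b_k\to b$ uniformly.

\medskip\noindent{\bf Proof of Theorem 6.1.} Fix $|y|<1$ and put $u_k=a_k+yb_k$. We locate the test functions of $u_k$. In a cell of generation $k$, the function $u_k$ is $C^1$ with $|Du_k|\ge k+2$. Any other point $x=(s,t)$ lies in $S(P)$ for a cell $P$ of earlier generation. The total contribution of the descendants of $P$ is bounded by $\dist(\cdot,S(P)\cup\partial P)$. By (6.2), for $x'$ near $x$ on either coordinate line through $x$,
$$
u_k(x')-u_k(x)=\theta\,\alpha(x)\bigl(\tau(s')-\tau(s)+w(t')-w(t)\bigr)+O(|x'-x|),
$$
where $\half\le\theta\le\tfrac32$.

If $s\in C''$, or if $t\in C'$ and $Nt\notin\bbz$, then the difference quotients along one coordinate line tend to infinity, with the same sign from both sides. So there is no test function at $x$. Otherwise $x$ lies on a wall. On a ridge, $u_k$ falls off with infinite slope on both sides, so there is no lower test function. On a valley there is no upper one. Along the wall $u_k$ differs from $\wt a$ by a constant, so every test gradient there has length at least the level of the wall.

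Now let $(p,b(x))$ be an upper test gradient of $u$ at $(x,y)$, with $|p|<R$. Since $u_k\to a+yb$ uniformly, the $u_k$ have upper test gradients $p_k\to p$ at points $x_k\to x$. For large $k$, the point $x_k$ must lie on a ridge of level $\le R$. By (6.1), $b(x)$ belongs to the finite set of values of $b$ on these ridges.

In the same way, a lower test gradient with $|p|<R$ has its last coordinate in the finite set of values of $b$ on the valleys of level $\le R$. By (6.3) the two finite sets are disjoint. Since $R$ is arbitrary, $K^+(u)\cap K^-(u)=\emptyset$.\qed

\Sec{7. Remaining Questions.}

The proofs of Theorems 3.1 and 4.1 use the topology of the plane throughout, and Example 3.3 shows that the regularity behind them fails in $\bbr^3$. We have proved nothing about (Q1), (Q2) or (Q3) for pure second-order equations when $n\ge3$. Theorem 6.1 does not carry over directly. It needs only that certain numbers be distinct, while upper and lower test Hessians must be kept apart in the partial order on matrices.

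In the plane we have treated the operators $f(x,u,D^2u)$ and $f(Du)$, and [13] rules out $f(x,Du)$. This leaves a natural case between them.

\medskip\noindent{\bf Question.} Is every continuous elliptic operator $f(Du,D^2u)$ in the plane single-valued?

\Head{REFERENCES}

\noindent[1] A. D. Alexandrov, {\sl Smoothness of the convex surface of bounded Gaussian curvature}, Doklady Acad. Sci. URSS {\bf 36} (1942), 195--199.

\noindent[2] M. G. Crandall, H. Ishii and P.-L. Lions, {\sl User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. {\bf 27} (1992), 1--67.

\noindent[3] L. C. Evans, {\sl Some min-max methods for the Hamilton--Jacobi equation}, Indiana Univ. Math. J. {\bf 33} (1984), 31--50.

\noindent[4] L. C. Evans and R. F. Gariepy, {\sl Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\noindent[5] H. Frankowska, {\sl On the single valuedness of Hamilton--Jacobi operators}, Nonlinear Anal. {\bf 10} (1986), 1477--1483.

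\noindent[6] F. R. Harvey and H. B. Lawson, Jr., {\sl Dirichlet duality and the non-linear Dirichlet problem}, Comm. Pure Appl. Math. {\bf 62} (2009), 396--443.

\noindent[7] ----------, {\sl The inhomogeneous Dirichlet problem for natural operators on manifolds}. ArXiv:1805.11121.

\noindent[8] ----------, {\sl A generalization of pde's from a Krylov point of view}. ArXiv:1901.07093.

\noindent[9] L. Nirenberg, {\sl On nonlinear elliptic partial differential equations and H\"older continuity}, Comm. Pure Appl. Math. {\bf 6} (1953), 103--156.

\noindent[10] T. Rad\'o, {\sl Geometrische Betrachtungen \"uber zweidimensionale regul\"are Variationsprobleme}, Acta Sci. Math. (Szeged) {\bf 2} (1926), 228--253.

\noindent[11] J.-F. Rodrigues, {\sl Obstacle Problems in Mathematical Physics}, North-Holland, 1987.

\noindent[12] V. \v Sver\'ak, {\sl On Tartar's conjecture}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 10} (1993), 405--412.

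\noindent[13] H. V. Tran and Y. Yu, {\sl Pathological viscosity solutions of Hamilton--Jacobi equations}. ArXiv:2610.05736.

\noindent[14] N. S. Trudinger, {\sl On the twice differentiability of viscosity solutions of nonlinear elliptic equations}, Bull. Austral. Math. Soc. {\bf 39} (1989), 443--447.

\noindent[15] J. von Neumann, {\sl \"Uber einen Hilfssatz der Variationsrechnung}, Abh. Math. Sem. Univ. Hamburg {\bf 8} (1931), 28--31.

\noindent[16] Y. Yu, {\sl Uniqueness of values of Aronsson operators and running costs in ``tug-of-war'' games}. ArXiv:0906.0627.

\end{document}
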